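\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\X}{\mathbb X}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}\newcommand{\G}{\mathcal G}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\coh}{\operatorname{coh}}\newcommand{\tor}{\mathrm{tor}}
\newcommand{\la}{\mathrm{large}}

\title[Dual presentations of extended Artin groups]{Dual presentations of extended Artin groups via weighted projective lines}
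\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the extended Artin group attached to a weighted projective line $\X$ is presented by the exceptional sheaves on $\X$ and their mutations. For $\X$ of domestic type this is the known isomorphism between an affine Artin group and its dual. The new cases are the tubular and wild types, which include the fundamental groups of the discriminant complements of simple elliptic and cusp singularities. We also show that the associated interval complex has the homotopy type of a finite complex.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and aim}
A Coxeter element of a Coxeter group determines a poset of noncrossing partitions, and from this poset one builds an interval complex. Its fundamental group is the dual Artin group. A basic problem of the dual approach \cite{Pao} is to identify this group with the standard Artin group. This was done for finite Coxeter groups by Bessis \cite{Bes} and Brady--Watt \cite{BW}, and for affine ones by McCammond and Sulway \cite{McC,MS} and again by Paolini and Salvetti \cite{PS}. Later work covers rank three \cite{DPS}, free products \cite{Res} and XL type \cite{OB}.

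The problem has a second setting, beyond Coxeter groups. Van der Lek \cite{vdL} introduced extended Artin groups as the fundamental groups of Looijenga's regular orbit spaces. The extended Artin group of a star-shaped diagram belongs to a weighted projective line $\X$, as explained by Shiraishi, Takahashi and Wada \cite{STW}. It is an affine Artin group if $\X$ is domestic and an elliptic Artin group if $\X$ is tubular. If $\X$ has three weights and is not domestic, it is the fundamental group of the discriminant complement of a simple elliptic or cusp singularity \cite{Loo,vdL}.

The noncrossing partitions in this setting were studied by Baumeister, Wegener and Yahiatene \cite{BWY}. They identified the subcategories of $\coh\X$ generated by exceptional sequences with an interval in the extended Weyl group, or in its hyperbolic cover if $\X$ is tubular. To our knowledge, the corresponding interval group has been identified only for domestic $\X$. Our aim is to identify it for all $\X$.

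The method comes from Sun's description of bounded t-structures on $\mathcal D^b(\X)$ \cite{Sun}. He uses Ext-projective objects to split off a proper collection of simple sheaves. The t-structure is then glued, along a recollement, from a torsion part and a part on a weighted projective line with smaller weights. We glue semiorthogonal decompositions in the same way, and we control the remaining part by relative Ext-injectives. The periodic sequences that we use follow \cite{PS}. The polyhedra in \S3 are affine order polytopes in the sense of \cite{Gal}, and our use of the Happel--Ringel Lemma is modelled on \cite{Mel,Sun}.

\subsection{Main results}
Let $\X$ have weights $p_1,\dots,p_t\ge2$, and put $n=2+\sum(p_l-1)$. The star of $\X$ has vertices $0$ and $(l,j)$ for $1\le j<p_l$. Its edges join $0$ to $(l,1)$ and $(l,j)$ to $(l,j+1)$. The \emph{extended Artin group} $G(\X)$ has generators $T_v,Y_v$, indexed by the vertices. The $Y_v$ commute with each other, and for $v\ne w$ one has
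\[
\begin{aligned}
T_vT_w&=T_wT_v, & T_vY_w&=Y_wT_v &&\text{if $v,w$ are not adjacent},\\
T_vT_wT_v&=T_wT_vT_w,\quad & T_vY_wT_v&=Y_vY_w &&\text{if $v,w$ are adjacent}.
\end{aligned}
\]
The \emph{dual group} $\G(\X)$ has a generator $[E]$ for each exceptional sheaf $E$. It has a relation $[E][F]=[F'][E]$ whenever $(E,F)$ and $(F',E)$ are exceptional pairs generating the same subcategory. Let $S_{l,j}$ be the cokernel of $\cO((j-1)\vec x_l)\to\cO(j\vec x_l)$.

\begin{thm}[Theorem~\ref{iso}]\label{A}
For every weighted projective line $\X$ there is an isomorphism $G(\X)\to\G(\X)$ with
\[
T_0\mapsto[\cO],\qquad T_{(l,j)}\mapsto[S_{l,j}],\qquad Y_0\mapsto[\cO][\cO(\vec c)].
\]
\end{thm}

The group $\G(\X)$ is the fundamental group of the interval complex $K(\X)$, which is $n$-dimensional and has infinitely many cells.

\begin{thm}[Theorem~\ref{finite}]
The complex $K(\X)$ is homotopy equivalent to a finite CW complex of dimension at most $n-1$.
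\end{thm}

As an application, Corollary~\ref{hurwitz} identifies the Hurwitz orbit of the standard generators of $G(\X)$ with the set of full exceptional sequences in $\coh\X$.

\subsection{Sketch of this article}
In \S2 we collect facts on exceptional subcategories and define $K(\X)$. In \S3 we treat the decompositions whose terms contain no torsion sheaf. They contribute at most one cell, and none unless $\X$ is domestic. In \S4 we glue in the torsion sheaves and prove finiteness. In \S5 we reduce Theorem~\ref{A} to the case of two weights, where the group is of affine type $A$.

\subsection{Notation and conventions}
The ground field $k$ is algebraically closed, $D=\Hom_k(-,k)$ and $\cH=\coh\X$. Serre duality reads $\Ext(E,F)\cong D\Hom(F,\tau E)$. In an exceptional sequence, $\Hom$ and $\Ext$ vanish from later terms to earlier ones. Two sheaves are \emph{orthogonal} if both vanish in both directions.

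We write $\langle-\rangle$ for the thick closure in $\cH$. A subcategory $\A$ is \emph{exceptional} if it is the thick closure of an exceptional sequence, whose length we denote by $|\A|$. The product $\A\B=\langle\A,\B\rangle$ is written only when $\A\subset\B^\perp$. A Serre subcategory of torsion sheaves is \emph{proper} if it omits a simple sheaf at every point.

\section{Preliminaries}

\subsection{Exceptional subcategories}\label{facts}
We use the following known facts; see \cite{GL,GL2,Mel,CB} and the summary in \cite[\S\S2--3]{Sun}.

(F1) Every exceptional sequence extends to a full one. Hence if $\A\subset\C$ are exceptional, then $\C=\A(\C\cap{}^\perp\A)=(\C\cap\A^\perp)\A$ with exceptional factors. If $\cH=\A\B$, then $\cH=\B\,\tau^{-1}\A$.

(F2) Call an exceptional $\A$ \emph{large} if it contains a simple sheaf at an ordinary point, equivalently if ${}^\perp\A$ is torsion. Otherwise call it \emph{small}. By the theorem of H\"ubner and Lenzing, a small $\A$ is the module category of an acyclic quiver. Its simple objects form an exceptional sequence. Conversely, an exceptional sequence with no nonzero maps between distinct terms consists of the simple objects of its thick closure.

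(F3) The braid group acts transitively, by mutation, on the exceptional sequences generating a given exceptional subcategory. An exceptional sheaf is determined by its class in $K_0(\X)$.

(F4) (Happel--Ringel Lemma.) If $E,F$ are indecomposable and $\Ext(F,E)=0$, then each nonzero map $E\to F$ is a monomorphism or an epimorphism.

Since $\cH$ is hereditary, a monomorphism $E\to F$ induces a surjection $\Ext(F,M)\to\Ext(E,M)$. Likewise an epimorphism induces a surjection $\Ext(M,E)\to\Ext(M,F)$. We use this constantly. With (F4) it shows that for an exceptional pair $(E,F)$, at most one of $\Hom(E,F)$ and $\Ext(E,F)$ is nonzero.

\subsection{Relative Ext-injectives}
\begin{lem}\label{inj}
Let $(E,F_1,\dots,F_s)$ be exceptional, $\F=\langle F_1,\dots,F_s\rangle$ and $\A=\langle E\rangle\F$.
\begin{enumerate}
\item $E$ is not injective in $\A$ iff $E$ embeds in an object of $\F$.
\item If $F_1$ is orthogonal to $E$, then $E$ is injective in $\A$ iff it is injective in $\langle E,F_2,\dots,F_s\rangle$.
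\end{enumerate}
\end{lem}
\begin{proof}
Mutation through $\F$ gives a triangle $E'\to E\to U\to E'[1]$ with $U\in\mathcal D^b(\F)$ and $E'\in{}^\perp\F$ exceptional. We have $\Hom(E',E)=k$, so $E'$ is $Q$ or $Q[-1]$ for a sheaf $Q$.

For $M\in\mathcal D^b(\A)$ the composition pairing $\Hom(E',M)\times\Hom(M,E)\to k$ is perfect, as one checks on shifts of $E$ and of objects of $\F$. Thus $\Ext(M,E)\cong D\Hom(E'[1],M)$. If $E'=Q$, this vanishes for all $M\in\A$ and $E$ is injective. If $E'=Q[-1]$, we get an exact sequence $0\to E\to U\to Q\to0$ with $U\in\F$. No embedding of $E$ in an object of $\F$ splits, so (1) follows. For (2), note that mutation through $F_1$ does not change $E$.
\end{proof}

\subsection{Gluing along a Serre subcategory}
Let $\cS$ be proper, with $r_l$ simple sheaves at the $l$-th exceptional point. By \cite{GL2}, the quotient functor $\pi:\cH\to\cH/\cS\simeq\cS^\perp\simeq\coh\X^r$ is exact and preserves rank. Here $\X^r$ has weights $p_l-r_l$.

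\begin{lem}\label{serre}
Let $\T$ be an exceptional subcategory of torsion sheaves. If $\T^\perp$ is generated by bundles, then $\T$ is a proper Serre subcategory.
\end{lem}
\begin{proof}
For a bundle $F$, the functor $\Ext(-,F)\cong D\Hom(F,\tau-)$ is exact on torsion sheaves. So each composition factor of an object of $\T$ lies in ${}^\perp(\T^\perp)=\T$. Properness holds since a nonzero bundle maps onto some simple sheaf at every point.
\end{proof}

\begin{lem}\label{glue}
Let $\cS=\T_1\cdots\T_{d+1}$ be proper. For $0\le j\le d$ put $\C_j={}^\perp(\T_1\cdots\T_j)\cap(\T_{j+1}\cdots\T_{d+1})^\perp$.
\begin{enumerate}
\item We have $\cH=\T_1\cdots\T_j\,\C_j\,\T_{j+1}\cdots\T_{d+1}$, and $\pi:\C_j\to\coh\X^r$ is an equivalence. Write $\B^{(j)}\subset\C_j$ for the subcategory corresponding to $\B\subset\coh\X^r$.
\item Let $j\le j'$ and $\U=\T_{j+1}\cdots\T_{j'}$. The exceptional subcategories between $\U$ and $\C_j\U=\U\C_{j'}$ are exactly those of the form $\B^{(j)}\U=\U\B^{(j')}$ with $\B$ exceptional.
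\end{enumerate}
\end{lem}
\begin{proof}
The decomposition follows from (F1). It shows that $\mathcal D^b(\C_j)\to\mathcal D^b(\cH)/\mathcal D^b(\cS)$ is an equivalence. This equivalence is t-exact because $\pi$ is exact, which proves (1). A subcategory $\A$ as in (2) equals $(\A\cap\U^\perp)\U=\U(\A\cap{}^\perp\U)$. The two intersections lie in $\C_j$ and $\C_{j'}$ respectively, and both have image $\pi(\A)$.
\end{proof}

\subsection{The interval complex}
The \emph{interval complex} $K=K(\X)$ is the following simplicial set, which we identify with its realization. An $m$-simplex is a decomposition $\cH=\A_1\cdots\A_m\A_{m+1}$ into exceptional \emph{terms}, possibly zero. For $i\ge1$ the $i$-th face multiplies $\A_i$ and $\A_{i+1}$. The $0$-th face is $(\A_2,\dots,\A_m,\A_{m+1}\tau^{-1}\A_1)$. Degeneracies insert zeros.

The last term is determined by the others, so this is the usual interval complex. It has one vertex. Its fundamental group has generators $[\A]$ and relations $[\A][\B]=[\A\B]$, so $\pi_1K=\G(\X)$ by (F3).

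A point of $K$ can be viewed as a family $(\A_q)_{q\in\R}$ with $\A_{q+1}=\tau^{-1}\A_q$, whose nonzero members with $0<q\le1$ form a decomposition of $\cH$. The nonzero members with $0<q<1$ give the open simplex, and their positions give the coordinates. Terms are multiplied when they collide.

We use two subcomplexes $K^\la\subset K^\tor\subset K$. A simplex lies in $K^\la$ if some term is large. It lies in $K^\tor$ if some term contains a nonzero torsion sheaf.

\section{Decompositions without torsion sheaves}

This section proves the following.

\begin{prop}\label{free}
If $\X$ is not domestic, the inclusion $K^\tor\subset K$ is a homotopy equivalence. If $\X$ is domestic then, up to homotopy relative to $K^\tor$, the complex $K$ is obtained from $K^\tor$ by attaching at most one cell, of dimension $n-1$.
\end{prop}

\subsection{Helices and their polyhedra}
A \emph{helix} is a sequence $(E_i)_{i\in\Z}$ of bundles such that $E_{i+n}=\tau^{-1}E_i$ and any $n$ consecutive terms form a full exceptional sequence. Let $\prec$ be the partial order on $\Z$ generated by the pairs $i<j$ with $E_i,E_j$ not orthogonal. Note that $i\prec i+n$. An \emph{isomorphism} of helices is a bijection of $\Z$ that commutes with translation by $n$ and preserves the bundles and $\prec$. Put
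\[
\mathbb A=\{f:\Z\to\R\mid f(i+n)=f(i)+1\},\qquad
\Pi=\{f\in\mathbb A\mid f(i)\le f(j)\text{ if }i\prec j\}.
\]

The hyperplanes $f(i)=f(j)$ cut the convex set $\Pi$ into alcoves. Each alcove orders $\Z$ totally, and one of them gives the usual order. Adjacent alcoves differ by exchanging two consecutive orthogonal terms, together with their translates. So each of these orders is again a helix. We call $n$ consecutive indices in such an order a \emph{window}. Setting $\Phi(f)_q=\langle E_i\mid f(i)=q\rangle$ defines a map $\Phi:\Pi\to K$. It is simplicial for the triangulation of $\Pi$ by the hyperplanes $f(i)=f(j)$ and $f(i)\in\Z$.

An \emph{edge} is a pair $i\prec j$ that is consecutive in the order of some alcove. Then $(E_i,E_j)$ is a non-orthogonal exceptional pair. We call it a \emph{Hom-edge} if $\Hom(E_i,E_j)\ne0$ and an \emph{Ext-edge} if $\Ext(E_i,E_j)\ne0$. The edges define the facets of $\Pi$, and they are finite in number up to translation. Two observations will be used.
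\begin{enumerate}
\item[(E1)] An edge is a covering relation of $\prec$. So if two distinct edges have the same lower end, their upper ends are orthogonal, and dually.
\item[(E2)] If $i\prec j$ lie in a window, they are joined by a chain of edges in that window. Indeed, a covering pair in the window can be made consecutive by exchanging orthogonal neighbours.
\end{enumerate}
Let $\partial_h\Pi$ be the union of the facets given by Hom-edges.

\begin{lem}\label{facet}
A point $f\in\Pi$ lies in $\partial_h\Pi$ iff $\Hom(E_i,E_j)\ne0$ for some $i\ne j$ with $f(i)=f(j)$.
\end{lem}
\begin{proof}
Necessity is clear. Conversely, such $i,j$ lie in a window, so they are joined by a chain of edges $i=i_0,\dots,i_s=j$ on which $f$ is constant. Suppose all of these are Ext-edges, and take a nonzero map $E_i\to E_j$. If it is a monomorphism, then $\Ext(E_j,E_{i_1})\ne0$. If it is an epimorphism, then $\Ext(E_{i_{s-1}},E_i)\ne0$. Both are impossible in an exceptional sequence.
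\end{proof}

Let $\Gamma$ be the automorphism group of the helix, and let $\nu$ be the sum of the ranks of $E_1,\dots,E_n$.

\begin{lem}\label{attach}
The group $\Gamma$ acts freely on $\Pi$. The complex $K$ is obtained from $K^\tor$ by attaching $\Pi/\Gamma$ along $\partial_h\Pi/\Gamma$, once for each isomorphism class of helices, in order of increasing $\nu$.
\end{lem}
\begin{proof}
Distinct indices with the same value of $f$ carry distinct bundles, so the action is free.

Let $f\notin\partial_h\Pi$. By Lemma~\ref{facet} and (F2), the $E_i$ with $f(i)=q$ are the simple objects of $\Phi(f)_q$. Hence $\Phi(f)\notin K^\tor$. Conversely, the terms of a point outside $K^\tor$ are small and their simple objects are bundles. Listing these simple objects gives a helix and an $f\notin\partial_h\Pi$ that maps to the point.

This pair is unique up to isomorphism. Indeed, for non-orthogonal $E_i,E_j$ with $i\neq j$, we have $i\prec j$ iff either $f(i)<f(j)$, or $f(i)=f(j)$ and $\Ext(E_i,E_j)\ne0$.

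Finally let $f\in\partial_h\Pi$ and suppose $\Phi(f)\notin K^\tor$. Each term has as many simple objects as generators $E_i$, and each simple object is a composition factor of some generator. For some term the generators are not all simple. So the helix of $\Phi(f)$ has smaller $\nu$.
\end{proof}

\subsection{Helices with an Ext-edge}
Define a directed graph on $\Z$. A Hom-edge $i\prec j$ gives an arrow $i\to j$, and an Ext-edge $i\prec j$ gives an arrow $j\to i$. Let $e(i)$ be the least $m>i$ such that $E_i$ is not injective in $\langle E_i,E_{i+1},\dots,E_m\rangle$. Since $\cH$ has no nonzero injectives, $i<e(i)<i+n$.

\begin{lem}\label{mono}
If $a\to b$ is an arrow, then $e(a)\le e(b)$.
\end{lem}
\begin{proof}
Let $i\prec j$ be a Hom-edge and $m=e(j)$. We may assume $m<i+n$. Then $E_j$ is not injective in $\langle E_i,\dots,E_m\rangle$. If $E_i$ were injective there, the image of a nonzero map $E_i\to E_j$ would be injective too, and so would equal $E_j$. Hence $e(i)\le m$.

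For Ext-edges we first make a remark. Let $C$ be a subset of $n$ consecutive integers, and let $a$ be a $\prec$-minimal element of $C$. We can reorder $C$ as $a$, then the elements incomparable with $a$, then the elements above $a$. By Lemma~\ref{inj}(2), whether $E_a$ is injective in $\langle E_b\mid b\in C\rangle$ depends only on the set $\{b\in C\mid a\prec b\}$.

Now let $i\prec j$ be an Ext-edge. Put $m=e(i)$ and $Z=\{b\le m\mid i\prec b\}$. By the remark and Lemma~\ref{inj}(1), $E_i$ embeds in some $U\in\langle E_b\mid b\in Z\rangle$. Therefore $\Ext(U,E_j)\ne0$. If $j>m$, then every element of $Z$ is incomparable with $j$ by (E1), which is a contradiction. So $j$ is a minimal element of $Z$, and $E_j$ is not injective in $\langle E_b\mid b\in Z\rangle$. The sets $Z$ and $\{j,\dots,m\}$ have the same elements above $j$. The remark gives $e(j)\le m$.
\end{proof}

\begin{lem}\label{pot}
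There is $v\in\mathbb A$ with $v(a)<v(b)$ for every arrow $a\to b$.
\end{lem}
\begin{proof}
We claim that there is no nontrivial path from $i$ to $i-wn$ with $w\ge0$. If $w>0$, the translates of such a path join up to paths from $i$ to arbitrarily small integers. This contradicts Lemma~\ref{mono} and the bounds on $e$.

If $w=0$, the path is a cycle and $e$ has a constant value $m$ on it. The cycle contains consecutive arrows $a\to b\to c$, where $a\prec b$ is a Hom-edge and $c\prec b$ is an Ext-edge. As $b<m=e(a)$, the bundle $E_a$ is injective in $\langle E_a,\dots,E_b\rangle$. So a nonzero map $E_a\to E_b$ is an epimorphism, and $\Ext(E_c,E_a)\ne0$. This contradicts (E1) and proves the claim.

Pass to the quotient graph on $\{1,\dots,n\}$, and give an arrow $a\to b+wn$ the weight $w-1/n$. By the claim, every simple cycle has nonnegative weight. Let $v(a)$ be the least weight of a path starting at $a$, the empty path included. Then $v(a)<v(b)+w$ for each arrow $a\to b+wn$. Extend $v$ to an element of $\mathbb A$.
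\end{proof}

\begin{lem}\label{retract}
If the helix has an Ext-edge, then $\Pi$ deformation retracts onto $\partial_h\Pi$.
\end{lem}
\begin{proof}
Take $v$ as in Lemma~\ref{pot}. For $f\in\Pi$ put
\[
\epsilon(f)=\min\Bigl\{\frac{f(j)-f(i)}{v(j)-v(i)}\Bigm| i\prec j\text{ a Hom-edge}\Bigr\},
\]
where $\min\emptyset=\infty$. We claim $\epsilon(f)<1$.

Otherwise the $n$-periodic function $g=f-v$ is weakly increasing along every edge. Then $g$ lies in the recession cone of $\Pi$, so it is weakly increasing along $\prec$. Moreover $g(i)<g(j)$ for an Ext-edge $i\prec j$. Consider the sequence of Euler forms $\chi(\tau^{-s}E_i,E_j)$, $s\in\Z$. It is nonzero at $s=0$, and it satisfies a linear recurrence that can be run in both directions. So it is nonzero for infinitely many $s>0$. Hence $j\prec i+sn$ for some $s$, and $g(j)\le g(i)$. This contradiction proves the claim.

For $0\le s\le1$ put
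\[
f_s=\frac{f-s\epsilon(f)\,v}{1-s\epsilon(f)}\in\mathbb A .
\]
It satisfies the inequalities of the Hom-edges by the definition of $\epsilon$. It satisfies those of the Ext-edges because $v$ decreases along them. Finally $f_1\in\partial_h\Pi$, and $f_s=f$ if $f\in\partial_h\Pi$.
\end{proof}

\subsection{Helices without Ext-edges}
\begin{lem}\label{slice}
Suppose a helix has only Hom-edges. Then $\X$ is domestic, and the helix is the only such helix up to isomorphism. Moreover $\Gamma=1$ and $(\Pi,\partial_h\Pi)\cong\R\times(D^{n-1},S^{n-2})$.
\end{lem}
\begin{proof}
We first show that there are no extensions within a window. Suppose $\Ext(E_i,E_j)\ne0$ with $i,j$ in a window. By (E2) there is a chain of nonzero maps from $E_i$ to $E_j$ within the window. Each is a proper monomorphism or a proper epimorphism. An epimorphism followed by a monomorphism would contradict (F4). So for some $a$ there are a monomorphism $E_i\to E_a$ and an epimorphism $E_a\to E_j$. This gives $\Ext(E_a,E_a)\ne0$, which is absurd.

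The category ${}^\perp E_i$ is small, so $T=E_{i+1}\oplus\dots\oplus E_{i+n-1}$ is a tilting module in it. The middle term of the almost split sequence $0\to E_i\to U\to E_{i+n}\to0$ lies in ${}^\perp E_i$. Neither $E_i$ nor $E_{i+n}$ has extensions with $T$ in either direction, so the same holds for $U$. Thus $U\in\operatorname{add}T$.

It follows that the $E_i$ form a union of Auslander--Reiten components with finitely many $\tau$-orbits. The components of bundles are tubes for tubular $\X$ \cite{GL} and have shape $\Z A_\infty$ for wild $\X$ \cite{LP}. So $\X$ is domestic. The indecomposable bundles then form one component $\Z\tilde\Delta$ with $n$ orbits, and each of them occurs exactly once in the helix. In particular $\Gamma=1$.

We have just seen that each arrow of $\Z\tilde\Delta$ is a relation for $\prec$. Conversely each edge gives a nonzero map, hence a path in $\Z\tilde\Delta$. So $\prec$ is the path order, which proves uniqueness. Since $\tilde\Delta$ is connected, $\Pi$ is the product of the line of constant translations with a compact polytope of dimension $n-1$. All its facets come from Hom-edges.
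\end{proof}

\begin{proof}[Proof of Proposition~\ref{free}]
Since $\Gamma$ acts freely, Lemma~\ref{retract} shows that $\partial_h\Pi/\Gamma\subset\Pi/\Gamma$ is a homotopy equivalence for every helix with an Ext-edge. Now apply Lemmas~\ref{attach} and~\ref{slice}.
\end{proof}

\section{Gluing in the torsion sheaves}

\subsection{Decompositions with a large term}\label{large}
If one term of a decomposition is large, the others are torsion and determine it. There are finitely many exceptional torsion sheaves, and a large $\A$ has $|\A|\ge2$. So $K^\la$ is a finite complex of dimension at most $n-1$.

Let $N$ be the simplicial set of semiorthogonal sequences of exceptional torsion subcategories, where the two outer faces delete a term. Then $N=\prod_lN_l$, where $N_l$ involves only the $l$-th exceptional point. A point of $K^\la$ is given by the position $q$ of a large term and the point of $N$ formed by the terms in $(q,q+1)$. So $K^\la$ is the mapping torus of $\tau$ acting on $N$, and
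\begin{equation}\label{torus}
\pi_1K^\la=\Bigl(\prod_l\pi_1N_l\Bigr)\rtimes\langle[\cH]\rangle ,
\end{equation}
where $[\cH]$ normalizes each factor.

\subsection{The torsion filtration}
Fix $r=(r_l)$ with $0\le r_l<p_l$, and put $|r|=\sum r_l$. Define a simplicial set $B^r$ as follows. An $m$-simplex is a decomposition $\T_1\cdots\T_{m+1}$ of a proper Serre subcategory having $r_l$ simple sheaves at the $l$-th exceptional point. Faces and degeneracies are given by the same formulas as in $K$.

The $0$-th face is well defined. Indeed, Lemma~\ref{glue} gives $\cH=\C_1\T_2\cdots\T_{m+1}\tau^{-1}\T_1$ with $\C_1$ generated by bundles, so Lemma~\ref{serre} applies. The complex $B^r$ is finite, of dimension at most $|r|$, and it is a product $\prod_lB_l^{r_l}$.

Let $L^r\subset K\times B^r$ consist of the simplices $(\A_\bullet,\T_\bullet)$ with $\T_i\subset\A_i$ for all $i$. Let $L^r_\partial\subset L^r$ consist of those for which some $\A_i$ contains a torsion sheaf outside $\T_i$.

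\begin{lem}\label{bundle}
The pullback of $(L^r,L^r_\partial)\to B^r$ along any simplex $\Delta^d\to B^r$ is isomorphic to $\Delta^d\times(K(\X^r),K^\tor(\X^r))$.
\end{lem}
\begin{proof}
Let the simplex be $(\T_1,\dots,\T_{d+1})$. An $m$-simplex of the pullback consists of a monotone map $u:[m]\to[d]$ and a decomposition $\A_\bullet$ with $\A_i\supset\U_i$, where
\[
\U_i=\T_{u(i-1)+1}\cdots\T_{u(i)}\quad(i\le m),\qquad
\U_{m+1}=\T_{u(m)+1}\cdots\T_{d+1}\,\tau^{-1}(\T_1\cdots\T_{u(0)}).
\]
Semiorthogonality forces $\A_i\subset\C_{u(i-1)}\U_i$. So $\A_i=\B_i^{(u(i-1))}\U_i$ for a unique exceptional $\B_i\subset\coh\X^r$, by (F1) and Lemma~\ref{glue}.

By Lemma~\ref{glue}(2) we may move all the $\U_i$ to the right. This replaces each $\B_i^{(u(i-1))}$ by $\B_i^{(u(0))}$. Hence $\A_\bullet$ is a decomposition of $\cH$ iff $\B_\bullet$ is a decomposition of $\coh\X^r$. The bijection $(u,\A_\bullet)\mapsto(u,\B_\bullet)$ respects faces and degeneracies.

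If $\B_i$ contains a nonzero torsion sheaf, then $\A_i$ contains one outside $\U_i$, because $\pi$ preserves rank. Conversely, let $M\in\A_i$ be a torsion sheaf outside $\U_i$. Its projection to $\mathcal D^b(\B_i^{(u(i-1))})$ is nonzero and has torsion cohomology. This identifies the two subcomplexes.
\end{proof}

Let $K_\rho$ be the union of $K^\la$ and the images of the $L^r$ with $|r|\ge\rho$. Thus $K_{n-1}=K^\la$ and $K_0=K$.

\begin{lem}\label{filt}
The complex $K_\rho$ is obtained from $K_{\rho+1}$ by attaching $L^r$ along $L^r_\partial$, for all $r$ with $|r|=\rho$.
\end{lem}
\begin{proof}
Let $\A_\bullet$ have only small terms, and let $\T_i$ consist of the torsion sheaves in $\A_i$. Then $\T_i$ is generated by the torsion simple objects of $\A_i$, and $\A_i=\T_i\mathcal V_i$ with $\mathcal V_i$ generated by bundles. Mutate all the $\T_i$ to the right. Mutation through torsion sheaves preserves rank, so $(\T_1\cdots\T_{m+1})^\perp$ is generated by bundles. By Lemma~\ref{serre}, $\T_\bullet$ is a simplex of some $B^r$.

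Any other lift $(\A_\bullet,\T'_\bullet)\in L^{r'}$ has $\T'_i\subset\T_i$ for all $i$, with a proper inclusion for some $i$. So it lies in $L^{r'}_\partial$ and has $|r'|<|r|$. A simplex with a large term has lifts only in the subcomplexes $L^{r'}_\partial$. Hence the simplices of $K_\rho$ outside $K_{\rho+1}$ correspond bijectively to those of $L^r$ outside $L^r_\partial$ with $|r|=\rho$. Moreover these $L^r_\partial$ map into $K_{\rho+1}$.
\end{proof}

\begin{thm}\label{finite}
The complex $K(\X)$ is homotopy equivalent to a finite CW complex of dimension at most $n-1$.
\end{thm}
\begin{proof}
By Lemmas~\ref{bundle} and~\ref{filt}, $K$ is built from $K^\la$ by attaching finitely many pairs
\[
(\Delta^d,\partial\Delta^d)\times(K(\X^r),K^\tor(\X^r)),\qquad d\le|r|.
\]
The group $K_0(\X^r)$ has rank $n-|r|$. By Proposition~\ref{free}, each pair contributes at most one cell, of dimension $d+n-|r|-1\le n-1$.
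\end{proof}

\section{The isomorphism}

\subsection{Reduction to two weights}
Put $\cS_l=\langle S_{l,1},\dots,S_{l,p_l-1}\rangle$ and $\cR_l=\tau^{-1}\cS_l$. For $J\subset\{1,\dots,t\}$ let
\[
\cH_J=\bigcap_{l\notin J}{}^\perp\cS_l=\bigcap_{l\notin J}\cR_l^\perp .
\]
Then $\cH_J\simeq\coh\X_J$, where $\X_J$ keeps only the weights $p_l$ with $l\in J$. The sheaves $\cO$, $\cO(\vec c)$ and $S_{l,j}$ for $l\in J$ lie in $\cH_J$, and they keep their names on $\X_J$.

The complex $K_J=K(\X_J)$ is the subcomplex of $K$ whose last term contains $\cR_l$ for all $l\notin J$. We have $K_J\cap K_{J'}=K_{J\cap J'}$ and $K_J\cap K^\la=K^\la(\X_J)$. Let $K'$ be the union of the $K_J$ with $|J|\le2$.

\begin{prop}\label{local}
The inclusion $K'\subset K$ induces an isomorphism on fundamental groups. Hence $\G(\X)$ is the colimit of the groups $\G(\X_J)$ with $|J|\le2$.
\end{prop}
\begin{proof}
All the subcomplexes of $K$ used here contain its unique vertex. So van Kampen's theorem computes the fundamental groups of their unions as colimits.

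We first add $K^\la$ to $K'$. Put $g=[\cH_\emptyset]$. Since $[\cH]=g\prod_l[\cR_l]$ and $[\cR_l]\in\pi_1N_l$, we may replace $[\cH]$ by $g$ in \eqref{torus}. The same applies to each $\X_J$. Thus $\pi_1K^\la(\X_J)$ is the subgroup $(\prod_{l\in J}\pi_1N_l)\rtimes\langle g\rangle$ of $\pi_1K^\la$. The group $\pi_1K^\la$ has a presentation in which each relation involves only $g$ and at most two of the factors. Hence $\pi_1(K'\cap K^\la)\cong\pi_1K^\la$, and so $\pi_1K'\cong\pi_1(K'\cup K^\la)$.

It remains to pass from $K'\cup K_{\rho+1}$ to $K'\cup K_\rho$. For $|r|=\rho$ let $B'\subset B^r$ consist of the simplices whose last term contains $\cR_l$ for all but at most two $l$. By Lemma~\ref{filt}, we are attaching $L^r$ along $L^r_\partial\cup L^r|_{B'}$. We show that this pair is $2$-connected.

By Lemma~\ref{bundle}, $(L^r,L^r_\partial)\to B^r$ is a pair of fibre bundles \cite[Ch.~III]{GZ}. Suppose the fibre pair is $a$-connected and $(B^r,B')$ is $b$-connected, where $b=-1$ imposes no condition. Then the pair in question is $(a+b+1)$-connected. To see this, replace $B^r$ up to homotopy by $B'$ with cells of dimension greater than $b$ attached, and trivialize over each cell.

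Let $s$ be the number of $l$ with $r_l<p_l-1$. Then $n-|r|\ge s+2$, so Proposition~\ref{free} allows $a=s$. The vertices of $B_l^{p_l-1}$ are the $\tau$-translates of $\cR_l$, and the $1$-simplex $(\cS,0)$ joins $\cS$ to $\tau^{-1}\cS$. So $B_l^{p_l-1}$ is connected. There are three cases.
\begin{itemize}
\item If $s=0$, then $B'$ is connected and contains the wedge of the factors of $B^r$ at the vertices $\cR_l$. So we may take $b=1$.
\item If $s=1$, then $B'$ meets every component of $B^r$. So we may take $b=0$.
\item If $s\ge2$, we take $b=-1$.
\end{itemize}
In each case $a+b+1\ge2$.
\end{proof}

\subsection{Two weights}
\begin{lem}\label{two}
Theorem~\ref{A} holds if $t\le2$.
\end{lem}
\begin{proof}
The star is now a Dynkin diagram of type $A$. Let $\theta$ be its highest root, so that $Y_\theta=\prod_vY_v$. Put $u=\prod_lT_{(l,p_l-1)}\cdots T_{(l,1)}$, and let $\bar u$ be the reversed word. The positive lift of the reflection in $\theta$ is $uT_0\bar u$, and the defining relations give $Y_\theta=uY_0\bar u$.

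By \cite{vdL} (see also \cite[\S3.3]{Mac}), $G(\X)$ is the affine Artin group of type $\tilde A_{n-1}$. Its standard generators are the $T_v$ and
\[
T_*=Y_\theta(uT_0\bar u)^{-1}=uY_0T_0^{-1}u^{-1}.
\]

On the other hand, the tilting bundle $\bigoplus_{0\le\vec x\le\vec c}\cO(\vec x)$ gives a derived equivalence with an acyclic quiver of type $\tilde A_{n-1}$. The simple modules correspond to $\cO$, the $S_{l,j}$ and $\tau\cO(\vec c)[1]$. By \cite{IS}, exceptional subcategories correspond to noncrossing partitions, compatibly with products. So $\G(\X)$ is the dual Artin group of this quiver. By \cite[Theorem 3.6]{McC}, \cite{MS} or \cite{PS}, it is the Artin group on the simple modules.

We obtain an isomorphism with $T_0\mapsto[\cO]$, $T_{(l,j)}\mapsto[S_{l,j}]$ and $T_*\mapsto[\tau\cO(\vec c)]$. It sends $uT_0$ to $[\cO(\vec c)^\perp]$. By (F1),
\[
[\tau\cO(\vec c)][\cO(\vec c)^\perp]=[\cH]=[\cO(\vec c)^\perp][\cO(\vec c)].
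\]
Therefore $Y_0=u^{-1}T_*uT_0$ is sent to $[\cO][\cO(\vec c)]$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{thm}\label{iso}
For every $\X$, the assignment in Theorem~\ref{A} defines an isomorphism $G(\X)\to\G(\X)$.
\end{thm}
\begin{proof}
Each defining relation of $G(\X)$ involves at most two vertices of the star. So $G(\X)$ is the colimit of the groups $G(\X_J)$ with $|J|\le2$. Since $Y_v=T_vY_wT_vY_w^{-1}$ for adjacent $v,w$, each $G(\X_J)$ is generated by $Y_0$ and the $T_v$. Hence the isomorphisms of Lemma~\ref{two} commute with the maps induced by inclusions $J\subset J'$. Pass to the colimit and apply Proposition~\ref{local}.
\end{proof}

\begin{cor}\label{hurwitz}
The map $(E_1,\dots,E_n)\mapsto([E_1],\dots,[E_n])$ is a braid-equivariant bijection from the full exceptional sequences in $\coh\X$ onto the Hurwitz orbit of
\[
\bigl(T_{(1,p_1-1)},\dots,T_{(1,1)},\ \dots,\ T_{(t,p_t-1)},\dots,T_{(t,1)},\ T_0,\ T_0^{-1}Y_0\bigr)\in G(\X)^n .
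\]
\end{cor}
\begin{proof}
The map is equivariant by the relations of $\G(\X)$. Its image is the given orbit by (F3) and Theorem~\ref{iso}. The group $\G(\X)$ acts on $K_0(\X)$, with $[E]$ acting as the reflection in the class of $E$. This reflection determines the class up to sign, and hence determines $E$ by (F3). So the map is injective.
\end{proof}

\begin{rmk}
For domestic $\X$, Paolini and Salvetti \cite{PS} prove more: $K(\X)$ is aspherical and homotopy equivalent to the regular orbit space. For tubular and wild $\X$ we have identified the fundamental groups of the two spaces. We have not shown that they are homotopy equivalent, nor that $K(\X)$ is aspherical.
\end{rmk}

\end{document}
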